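# Cut and shuffle: a short proof of the Hersh–Hsiao lumping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hersh and Hsiao proved that a Hopf endomorphism of the quasisymmetric functions, subject to a nonnegativity condition, defines a Markov chain on compositions that lumps a random walk on permutations. We prove this from the definitions, by computing the coefficient of one monomial in two ways. The proof uses no descent algebra, dual Hopf algebra, internal product or universal property. The same computation gives a converse: for a coalgebra endomorphism, lumping in degree $n$ is equivalent to multiplicativity up to degree $n$.

## 1. The theorem

Let $\mathcal Q=\bigoplus_n\mathcal Q_n$ be the algebra of quasisymmetric functions over $\mathbb Q$ or $\mathbb R$. The space $\mathcal Q_n$ has the monomial basis $M_\alpha$ and the fundamental basis $F_\alpha$, both indexed by the compositions $\alpha$ of $n$. The coproduct is $\Delta M_\alpha=\sum_{\alpha=\beta\cdot\gamma}M_\beta\otimes M_\gamma$. Equivalently, $\Delta f=\sum f'\otimes f''$ means that
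$$f(x,y)=\sum f'(x)f''(y),$$
where all the variables $x$ precede all the variables $y$.

A *word* is a finite sequence of distinct positive integers. Its descent composition $D(w)$ lists the lengths of its maximal increasing runs. A permutation $\sigma\in\mathfrak S_n$ is identified with the word $\sigma(1)\cdots\sigma(n)$, and $(\sigma\tau)(i)=\sigma(\tau(i))$.

Let $\Phi$ be a degree-preserving Hopf algebra endomorphism of $\mathcal Q$, and fix $n\ge0$. Define $\lambda$ and $c_{\alpha,\beta}$, for compositions $\alpha,\beta$ of $n$, by
$$\Phi(M_1)=\lambda M_1,\qquad \Phi(F_\alpha)=\sum_\beta c_{\alpha,\beta}F_\beta .$$
When the denominators are nonzero, put
$$P(\sigma)=\frac{c_{D(\sigma),(n)}}{\sum_{\rho\in\mathfrak S_n}c_{D(\rho),(n)}},\qquad K(\pi,\sigma^{-1}\pi)=P(\sigma),\qquad \overline K(\alpha,\beta)=\frac{c_{\alpha,\beta}}{\lambda^n}.$$

The main theorem of [HH] is the following. We use the numbering of the arXiv version.

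**Theorem 1** (Hersh–Hsiao [HH, Theorem 3.1]). *Suppose that the numbers $c_{\alpha,(n)}$ are nonnegative and not all zero. Then $\lambda^n>0$, the matrix $\overline K$ is stochastic, and $\overline K$ lumps $K$ by descent sets. That is,*
$$\overline K(D(\pi),\beta)=\sum_{\tau:\,D(\tau)=\beta}K(\pi,\tau)\tag{1}$$
*for every $\pi\in\mathfrak S_n$ and every composition $\beta$ of $n$.*

## 2. Previous work and what is new

**The original proof.** Hersh and Hsiao show that the transpose of $\Phi$ is left multiplication by a group-like series in the descent algebra. They use five outside results:

1. Solomon's theorem that the descent class sums span an algebra [So].
2. The Hopf duality between $\mathcal Q$ and the noncommutative symmetric functions [GKLLRT, Theorem 6.1; MR].
3. The splitting formula relating the group algebra product to the external product and coproduct [GKLLRT, Proposition 5.2].
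4. The universal property of $\mathcal Q$ [ABS, Theorem 4.1].
5. The identification of characters with group-like series [R, Theorem 3.2].

They then compute the row sums of $(c_{\alpha,\beta})$ separately. I know of no other published proof of Theorem 1 in full generality.

**A route through the internal coproduct.** The shortest alternative I can assemble from the literature uses Gessel's formula [Ge, Theorem 11]. It expresses the internal coproduct of $F_{D(\pi)}$ as a sum over the factorizations of $\pi$. Grinberg [Gr] identifies the internal coproduct with a map given by the universal property, and from this one can express $\Phi$ through it. But Gessel's formula is the generic case of the identity to be proved, so this route moves the difficulty into a citation. In Section 5 we obtain that formula as a special case instead.

**Related results.** Stanley [St2] studied the distributions that come from evaluating quasisymmetric functions at a point. Gnedin and Olshanski [GO] studied the random permutations attached to characters that are nonnegative on every $F_\alpha$. Athanasiadis and Diaconis [AD, Example 5.8] showed that riffle shuffles and related shuffles lump by descent sets. Pang [P1, Theorem 6.2.2; P2, §II.E] gave Hopf-algebraic proofs for such shuffles, by projecting them along the map $w\mapsto F_{D(w)}$. Those proofs start from an explicit operator on words, whereas Theorem 1 starts from an arbitrary endomorphism of $\mathcal Q$.

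**What is new.** This paper gives a direct proof of Theorem 1 (Section 3) and a converse (Section 4). To my knowledge both are new.

The proof rests on one observation. Cut $\pi$ into consecutive pieces $u_1,\dots,u_k$. Then the lumping identity, read one monomial at a time, is the equation
$$\chi(F_{D(u_1)})\cdots\chi(F_{D(u_k)})=\chi\bigl(F_{D(u_1)}\cdots F_{D(u_k)}\bigr)$$
for the multiplicative functional $\chi(f)=\Phi(f)(1,0,0,\dots)$. So the argument never leaves $\mathcal Q$, and it invokes none of results 1–5.

The ingredients are classical. Lemma 2 goes back to Stanley [St1], Gessel [Ge], and Malvenuto and Reutenauer [MR], and Pang used it for lumping. Extracting a coefficient by splitting off variables, as in (4), is the idea behind the explicit formula in [ABS]. Each takes a few lines, and we prove each in full. Identity (3) is equivalent to [HH, (3.8)], so only its proof is new.

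## 3. Proof of Theorem 1

For $n=0$ both matrices equal $(1)$ and $\lambda^0=1$. So let $n\ge1$.

For a word $w=w_1\cdots w_m$ write $|w|=m$ and $F_w=F_{D(w)}$. By definition, $F_w$ is the sum of the monomials $x_{i_1}\cdots x_{i_m}$ with $i_1\le\dots\le i_m$ and with $i_j<i_{j+1}$ whenever $w_j>w_{j+1}$. Ordering pairs lexicographically, this reads
$$F_w=\sum_{(i_1,w_1)<\cdots<(i_m,w_m)}x_{i_1}\cdots x_{i_m}.\tag{2}$$

Suppose that the letter sets of the words $u_1,\dots,u_k$ partition $[n]=\{1,\dots,n\}$. A *shuffle* of these words is a permutation $\sigma\in\mathfrak S_n$ that contains each $u_j$ as a subsequence.

**Lemma 2.**

(a) $\Delta F_w=\sum_{w=uv}F_u\otimes F_v$, *summed over all cuts of $w$ into a prefix and a suffix, either of which may be empty.*

(b) $F_{u_1}\cdots F_{u_k}=\sum_\sigma F_\sigma$, *summed over all shuffles $\sigma$ of $u_1,\dots,u_k$.*

*Proof.* (a) Expand $F_w(x,y)$ by (2). In each term the $x$-variables occupy a prefix $u$ and the $y$-variables occupy the remaining suffix $v$. The inequality at the junction holds automatically, so these terms sum to $F_u(x)F_v(y)$.

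(b) Give each letter $a$ a positive integer label $i(a)$, and give the labelling the weight $\prod_a x_{i(a)}$. Sort the letters by the pairs $(i(a),a)$. By (2), $F_w$ is the total weight of the labellings of the letters of $w$ that sort to $w$. Hence $F_{u_1}\cdots F_{u_k}$ is the total weight of the labellings of $[n]$ under which the letters of each $u_j$ sort to $u_j$. These are exactly the labellings under which $[n]$ sorts to a shuffle. ∎

Put $\chi(f)=\Phi(f)(1,0,0,\dots)$. It is multiplicative because $\Phi$ is.

**Proposition 3.** *For every $\pi\in\mathfrak S_n$,*
$$\Phi(F_\pi)=\sum_{\sigma\in\mathfrak S_n}\chi(F_\sigma)\,F_{\sigma^{-1}\pi}.\tag{3}$$

*Proof.* Both sides lie in $\mathcal Q_n$. So it suffices to compare the coefficients of $x^\beta=x_1^{b_1}\cdots x_k^{b_k}$ for each composition $\beta=(b_1,\dots,b_k)$ of $n$. Split the positions $1,\dots,n$ into consecutive blocks of sizes $b_1,\dots,b_k$. This cuts $\pi$ into words $u_1,\dots,u_k$.

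*Left side.* Since $\Phi$ preserves degree, $\Phi(F_v)(t,0,0,\dots)=\chi(F_v)t^{|v|}$. Since $\Phi$ commutes with $\Delta$, Lemma 2(a) gives, for every word $w$,
$$\Phi(F_w)(x_1,\dots,x_k)=\sum_{w=uv}\Phi(F_u)(x_1,\dots,x_{k-1})\,\chi(F_v)\,x_k^{|v|}.$$
For $w=\pi$, only the term $v=u_k$ contributes to $x^\beta$. Repeating this for $x_{k-1},\dots,x_1$ gives
$$[x^\beta]\,\Phi(F_\pi)=\chi(F_{u_1})\cdots\chi(F_{u_k}).\tag{4}$$

*Right side.* By (2), the coefficient $[x^\beta]F_\tau$ is $1$ if $\tau$ increases on each block, and $0$ otherwise. Now $(\sigma^{-1}\pi)(i)$ is the position of the letter $\pi(i)$ in the word $\sigma$. So $\sigma^{-1}\pi$ increases on each block exactly when $\sigma$ is a shuffle of $u_1,\dots,u_k$. By Lemma 2(b),
$$[x^\beta]\sum_\sigma\chi(F_\sigma)F_{\sigma^{-1}\pi}=\chi(F_{u_1}\cdots F_{u_k}).\tag{5}$$

Since $\chi$ is multiplicative, (4) and (5) agree. ∎

*Proof of Theorem 1.* The value $F_\beta(1,0,0,\dots)$ is $1$ for $\beta=(n)$ and $0$ for every other composition of $n$. Hence $\chi(F_\sigma)=c_{D(\sigma),(n)}$. Lemma 2(b) for the one-letter words $1,\dots,n$ gives $M_1^n=\sum_\sigma F_\sigma$, so
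$$\lambda^n=\chi(M_1^n)=\sum_{\sigma\in\mathfrak S_n}c_{D(\sigma),(n)}>0.\tag{6}$$
Thus $P(\sigma)=\chi(F_\sigma)/\lambda^n$, and dividing (3) by $\lambda^n$ gives
$$\lambda^{-n}\Phi(F_\pi)=\sum_{\tau\in\mathfrak S_n}K(\pi,\tau)F_\tau.\tag{7}$$
Comparing coefficients of $F_\beta$ gives (1). Every composition of $n$ is $D(\pi)$ for some $\pi$, and $K$ is stochastic. So (1) shows that $\overline K$ is stochastic. ∎

This completes the proof. Nothing below is needed for it.

## 4. A converse

Equation (4) used only that $\Phi$ is a degree-preserving coalgebra map, and (5) holds for every linear functional $\chi$. The argument can therefore be reversed.

**Theorem 4.** *Let $\Phi$ be a degree-preserving coalgebra endomorphism of $\mathcal Q$, and let $n\ge1$. Define $\lambda$ and $c_{\alpha,\beta}$ as before. Suppose that $\lambda\ne0$ and that the $c_{\alpha,(n)}$ are nonnegative and not all zero, so that $K$ and $\overline K$ are defined. Then (1) holds if and only if*
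$$\Phi(fg)=\Phi(f)\Phi(g)\quad\text{for all homogeneous }f,g\text{ with }\deg f+\deg g\le n.$$

*Proof.* We have $\Phi(1)=1$, because $\Phi$ preserves degree and the counit. Section 3 uses multiplicativity only in total degree at most $n$, so the condition is sufficient.

Conversely, assume (1). Its case $\beta=(n)$ says that $\chi(F_\pi)/\lambda^n=K(\pi,\mathrm{id})=P(\pi)$. Since (1) is equivalent to (7), identity (3) follows. By (4) and (5),
$$\chi(F_{u_1}\cdots F_{u_k})=\chi(F_{u_1})\cdots\chi(F_{u_k})\tag{8}$$
whenever the letter sets of $u_1,\dots,u_k$ partition $[n]$.

Take all the words but the first to be single letters. By linearity,
$$\chi(hM_1^{n-m})=\lambda^{n-m}\chi(h)\qquad\text{for }h\in\mathcal Q_m,\ 1\le m\le n.$$
Now let $u,v$ be nonempty words on disjoint subsets of $[n]$, of total length $m$. The last equation and (8) give
$$\lambda^{n-m}\chi(F_uF_v)=\chi(F_uF_vM_1^{n-m})=\lambda^{n-m}\chi(F_u)\chi(F_v).$$
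As $\lambda\neq0$, the functional $\chi$ is multiplicative in total degree at most $n$. In other words, in that range $\Phi(fg)$ and $\Phi(f)\Phi(g)$ agree in one variable.

Suppose that they agree in $k-1$ variables for all such $f,g$. Write $\Delta f=\sum f'\otimes f''$ and $\Delta g=\sum g'\otimes g''$ with homogeneous factors. Then
$$\Phi(fg)(x_1,\dots,x_k)=\sum\Phi(f'g')(x_1,\dots,x_{k-1})\,\Phi(f''g'')(x_k).$$
Both factors in each term split as products, and the sum becomes $\bigl(\Phi(f)\Phi(g)\bigr)(x_1,\dots,x_k)$. By induction on $k$, we get $\Phi(fg)=\Phi(f)\Phi(g)$. ∎

## 5. Remarks

**An example.** Take $\pi=132$ and $\beta=(2,1)$. The pieces are $13$ and $2$, and their shuffles are $\sigma=132,\,123,\,213$. The corresponding permutations $\sigma^{-1}\pi$ are $123,\,132,\,231$, which are the three permutations that increase on the first two positions.

For Stembridge's map $\Theta$ we have $\lambda=2$. For a nonempty word $w$, the value $\chi(F_w)$ is $2$ if $w$ has no peak and $0$ otherwise. The equality of (4) and (5) reads $2\cdot2=0+2+2$. Hence $\overline K(21,3)+\overline K(21,21)=4/8$, in agreement with [HH, Example 3.2].

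**The grading hypothesis.** In [HH], preservation of degree is implicit in the definition of $c_{\alpha,\beta}$. Our proof of Theorem 1 also applies if $\Phi(\mathcal Q_n)\subseteq\mathcal Q_n$ is assumed only for the given $n\ge1$.

Indeed, $\mathcal Q$ is a graded domain, so $\Phi(M_1)^n\in\mathcal Q_n$ forces $\Phi(M_1)=\lambda M_1$ for some $\lambda$. Equation (6) does not depend on Proposition 3, and it gives $\lambda\ne0$. For $f\in\mathcal Q_m$ with $m\le n$, the relation
$$\Phi(f)(\lambda M_1)^{n-m}=\Phi(fM_1^{n-m})\in\mathcal Q_n$$
then forces $\Phi(f)\in\mathcal Q_m$. The proof uses no higher degrees.

**Lumping by peak sets.** Keep the hypotheses of Theorem 1 and put $\phi_\pi=\Phi(F_\pi)$. Suppose that the distinct elements among the $\phi_\pi$ are linearly independent. This is the "partitioning property" of [HH]. Applying $\Phi$ to (7) gives
$$\lambda^{-n}\Phi(\phi_\pi)=\sum_\tau K(\pi,\tau)\phi_\tau .$$
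Comparing coefficients shows that $K$ lumps along $\pi\mapsto\phi_\pi$, and that the lumped transition probabilities are the coefficients of $\lambda^{-n}\Phi$ in the basis of distinct $\phi$'s. This is [HH, Theorem 3.12]. For $\Phi=\Theta$ it is lumping by peak sets.

**Gessel's formula is a special case.** The proof of Proposition 3 works over any commutative coefficient ring. Take the ring $\mathbb Q[[y_1,y_2,\dots]]$. Let $\Phi(f)=f(xy)$, where the products $x_iy_j$ are ordered lexicographically by $(i,j)$.

This map is multiplicative and preserves the degree in $x$. It commutes with $\Delta$, because splitting the $x$-variables into an initial and a final segment splits the products in the same way. Here $\chi(f)=f(y)$, so (3) becomes Gessel's formula
$$F_\pi(xy)=\sum_{\sigma\tau=\pi}F_\sigma(y)F_\tau(x).$$
The left side depends only on $D(\pi)$. Hence so does the number of factorizations $\pi=\sigma\tau$ with $D(\sigma)$ and $D(\tau)$ prescribed, which is Solomon's theorem for $\mathfrak S_n$. Both results are thus consequences of the computation in Section 3.
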